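# On Uniform Homeomorphisms of the Unit Spheres of Spaces with Local Unconditional Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an infinite dimensional Banach space of density $\kappa$ with local unconditional structure. We show that for $\kappa<\aleph_\omega$ the sphere $S(X)$ is uniformly homeomorphic to $S(\ell_1(\kappa))$ exactly when $X$ has finite cotype, and that this fails for every $\kappa\ge\aleph_\omega$. For complemented subspaces of Banach lattices it holds at every density.

## 1. Introduction

F. Chaatit [C], extending a theorem of E. Odell and Th. Schlumprecht [OS], showed that among Banach lattices with a weak unit, finite cotype characterizes those whose sphere is uniformly homeomorphic to the sphere of an $L_1$-space. We determine how far this remains true when the lattice structure is only local.

Theorem 2.1 gives the same characterization for all complemented subspaces of Banach lattices, and for all spaces with local unconditional structure of density less than $\aleph_\omega$. In particular it covers every separable space with local unconditional structure. Theorem 2.2 shows that the bound $\aleph_\omega$ is exact, even for $\mathcal L_1$-spaces. As a consequence, the statement for density continuum is independent of ZFC (Corollary 2.11). Theorem 2.3 gives a necessary and sufficient condition for arbitrary subspaces of lattices of finite cotype.

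Some hypothesis besides cotype is needed: Cheng and Wang [CW] have constructed a superreflexive space whose sphere does not embed uniformly in a Hilbert space. Positive results for subspaces of superreflexive lattices are in [BL, Chapter 9]. Results for uniformly convex interpolation spaces are due to Daher [D] and to Fantato and Ferenczi [FF]. The work closest to ours is Kalton's [K], on uniformly continuous sections and retractions for separable spaces. Such sections can be combined with Pełczyński's decomposition method when $X$ is known to have a suitable direct factor, such as $\ell_1$. We assume neither such a factor nor uniform convexity.

Our homeomorphisms come from Bing's shrinking method, used in the manner of Toruńczyk's and Edwards's work on the Hilbert cube (see [T]). The cardinal $\aleph_\omega$ enters through Kuratowski's free set theorem [Ku]. Its combination with random sampling in Proposition 2.10 is an idea of Ben-David, Hrubeš, Moran, Shpilka and Yehudayoff [BHMSY].

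**Notation.** Spaces are real and subspaces are closed. The unit ball of $X$ is $BaX$. We write u.c. for "uniformly continuous", and $M\approx N$ for "$M$ and $N$ are uniformly homeomorphic". An *automorphism* is a uniform homeomorphism of a space onto itself. Finite products carry the maximum metric, and countable powers the metric $\sup_i2^{-i}d(p_i,p_i')$. By radial extension, $S(X)\approx S(Y)$ implies $BaX\approx BaY$.

Throughout, $\kappa$ is an infinite cardinal, regarded as an initial ordinal, and $H=\ell_2(\kappa)$. The Mazur map gives $S(L_1(\mu))\approx S(L_2(\mu))$. Hence
$$S(\ell_1(\kappa))\approx S(H)\approx S(L_1(\{-1,1\}^\kappa)).$$

Local unconditional structure (l.u.st.) is meant in the sense of Gordon and Lewis. It is equivalent to $X^{**}$ being isomorphic to a complemented subspace of a Banach lattice [FJT]. A complete metric space is an *absolute uniform retract* if it is a u.c. retract of every metric space containing it. We use the following facts.

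**(A)** A space has finite cotype if and only if it does not contain $\ell_\infty^n$ uniformly [MP]. If it contains them uniformly, its sphere does not embed uniformly in a Hilbert space [E].

**(B)** A lattice $L$ has finite cotype if and only if it satisfies a lower $q$-estimate for some $q<\infty$. It can then be renormed so that its $q$-concavity constant $M_q(L)$ is $1$ for some finite $q$. It is order continuous and is an unconditional sum of bands $L_\gamma$ with weak units. Each $L_\gamma$ is a function lattice on a probability space, its simple functions are dense, and its functionals are given by integration. See [LT, Chapter 1].

**(C)** If $\mu$ is the direct sum of these probability measures, there is a support preserving uniform homeomorphism $S(L_1(\mu))\to S(L)$. For a lattice with a weak unit this is the construction of [C, Propositions 2.4, 2.8, 2.9]. The map is obtained from $x\mapsto|x^*|x$ on the 2-convexification, where $x^*$ norms $x$. It is therefore compatible with restriction to bands, and its moduli depend only on $q$ and $M_q(L)$. Any two vectors lie in a band with a weak unit, so the general case follows.

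**(D)** A $\frac12$-Hölder map from a subset of a metric space into a Hilbert space extends to the whole space with the same constant [M]. Hilbert balls are absolute uniform retracts [BL, Chapter 1].

**(E)** Let $\Psi$ assign a finite subset of $\kappa$ to each $n$-element subset, $n\geq1$. An $(n+1)$-element set $U$ is *free* if $u\notin\Psi(U\setminus\{u\})$ for all $u\in U$. Every such $\Psi$ has a free set if and only if $\kappa\ge\aleph_n$ [Ku].

## 2. The main result

**Theorem 2.1.** *Let $X$ be an infinite dimensional Banach space of density $\kappa$. Assume that either*

*(a) $X$ is isomorphic to a complemented subspace of a Banach lattice, or*

*(b) $X$ has l.u.st. and $\kappa<\aleph_\omega$.*

*Then $S(X)\approx S(\ell_1(\kappa))$ if and only if $X$ does not contain $\ell_\infty^n$ uniformly.*

The restriction in (b) cannot be weakened.

**Theorem 2.2.** *For every $\kappa\ge\aleph_\omega$ there is an $\mathcal L_1$-space $X$ of density $\kappa$ whose ball is not an absolute uniform retract. It has l.u.st. and cotype 2, but $S(X)$ is not uniformly homeomorphic to the sphere of any Banach lattice.*

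The obstruction in Theorem 2.2 is the only one.

**Theorem 2.3.** *Let $X$ be an infinite dimensional subspace, of density $\kappa$, of a Banach lattice of finite cotype. Then $S(X)\approx S(\ell_1(\kappa))$ if and only if $BaX$ is an absolute uniform retract.*

We need two definitions. A metric space $M$ is *$\kappa$-dominated* if for every $\varepsilon>0$ there are u.c. maps $\phi:M\to BaH$ and $r:BaH\to M$ with $d(r\phi(x),x)\le\varepsilon$ for all $x$. Since $BaH\times BaH\approx BaH$, this property passes to finite products.

A subset of $\kappa\times\mathbb N$ is *$t$-sparse* if, for each $k\ge1$, it has at most $tk$ elements in $\kappa\times\{k\}$. A family of nonzero vectors $(x_i)_{i\in\kappa\times\mathbb N}$ is *sparsely unconditional* if there is $C$ such that
$$\Big\|\sum\pm a_ix_i\Big\|\le C\Big\|\sum a_ix_i\Big\|$$
for all signs and all $a$ with finite 4-sparse support.

The first step is a dichotomy of Kadec–Pełczyński type.

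**Proposition 2.4.** *An infinite dimensional subspace $X$ of density $\kappa$ of a lattice $L$ of finite cotype contains a sparsely unconditional family indexed by $\kappa\times\mathbb N$.*

**Proof.** The space $X$ contains an unconditional basic sequence [LT, 1.c.9], so we may assume $\kappa>\aleph_0$. Assume also $M_q(L)=1$, and fix $\varepsilon_k>0$ with $\sum4k\varepsilon_k\le1/4$. Well order $\kappa\times\mathbb N$ in type $\kappa$.

Let $\mathcal F$ be the set of positive functionals of norm at most 1 which vanish on all but countably many $L_\gamma$. Each $y\ge0$ is normed by a member of $\mathcal F$.

*Case 1. For each $\Phi\subset\mathcal F$ with $|\Phi|<\kappa$ and each $\varepsilon>0$, some $x\in S(X)$ satisfies $f(|x|)\le\varepsilon$ for all $f\in\Phi$.*

Choose $x_i\in S(X)$ recursively. At $i=(\alpha,k)$, use $\varepsilon=\varepsilon_k^q/q$ and a set $\Phi$ norming all positive rational combinations of the earlier $|x_j|$. Let $y$ be such a combination, normalized, and put $v=y\wedge|x_i|$. Then
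$$\|v\|^q+\|y-v\|^q\le1,\qquad\|y-v\|\ge1-\varepsilon_k^q/q,$$
so $\|v\|\le\varepsilon_k$. By continuity this holds for real coefficients too.

Given $a$ with finite 4-sparse support, list the vectors $a_ix_i$ in order as $z_1,\dots,z_m$, and put $s_t=|z_1|+\dots+|z_t|$. Repeated use of $|u+v|\ge|u|+|v|-2(|u|\wedge|v|)$ gives
$$\Big|\sum z_t\Big|\ge s_m-2\sum_{t\geq2} s_{t-1}\wedge|z_t|.$$
The last sum has norm at most $\sum4k\varepsilon_k\|s_m\|\le\|s_m\|/4$. Hence $\|\sum\pm z_t\|\le\|s_m\|\le2\|\sum z_t\|$.

*Case 2. For some $\Phi\subset\mathcal F$ with $|\Phi|<\kappa$, the seminorm $\|y\|_\Phi=\sup_{f\in\Phi}f(|y|)$ is equivalent to the norm on $X$.*

By Maharam's theorem, after splitting each band into countably many, we may suppose that $L_\gamma$ lives on $\{-1,1\}^{I_\gamma}$. The sets $I_\gamma$ are disjoint and may be empty. Put $\lambda=|\Phi|+\aleph_0$. The members of $\Phi$ live on a set $J$ of bands and depend on a set $I_*$ of coordinates, with $|J|,|I_*|\le\lambda$.

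Call a function *elementary* if it lives on finitely many bands from $J$, has rational values, and depends on finitely many coordinates. Elementary functions are dense for $\|\cdot\|_\Phi$. Their seminorms are unchanged by permutations of the coordinates which preserve each $I_\gamma$ and fix $I_*$ pointwise. Only such permutations are used below.

If $\kappa$ is regular, let $\mathcal R=\{\kappa\}$. Otherwise let $\mathcal R$ be a set of fewer than $\kappa$ regular cardinals in $(\lambda,\kappa)$ with supremum $\kappa$.

Fix $\nu\in\mathcal R$ and $k$. Take $\nu$ vectors of $X$ which are $\frac12$-separated for $\|\cdot\|_\Phi$, and approximate them within $\varepsilon_k/8$ by elementary functions. By the $\Delta$-system lemma we may assume that their sets of coordinates outside $I_*$ consist of a common finite root $R_{\nu,k}$ and pairwise disjoint remainders. Up to renaming the remainder, at most $\lambda$ functions occur. So we may also assume that any two of the functions are interchanged by a permutation interchanging their remainders.

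Pair the functions off and normalize the differences in $\|\cdot\|_\Phi$. We obtain $\nu$ functions $d$, each within $\varepsilon_k$ of $X$, and disjoint finite sets $A_d$. The function $d$ depends only on $I_*\cup R_{\nu,k}\cup A_d$, and some permutation of $A_d$ sends $d$ to $-d$.

The union of all the roots has cardinality less than $\kappa$. We can therefore choose recursively, for each $i=(\alpha,k)$, one of the functions $d_i$ constructed for this $k$, so that $A_{d_i}$ misses all roots and all earlier $A_{d_j}$. The family $(d_i)$ is 1-unconditional for $\|\cdot\|_\Phi$. Choose $x_i\in X$ with $\|x_i-d_i\|_\Phi\le\varepsilon_k$. For 4-sparse supports,
$$\Big\|\sum\pm a_i(x_i-d_i)\Big\|_\Phi\le\tfrac14\max|a_i|\le\tfrac14\Big\|\sum a_id_i\Big\|_\Phi .$$
Thus $(x_i)$ is sparsely unconditional. ∎

For $h\in BaH$, let $\hat h$ be the probability on $D=\kappa\times\{-1,0,1\}$ with mass $(h_\alpha^\pm)^2$ at $(\alpha,\pm1)$ and the remaining mass at $(0,0)$. Let $\bar h$ be its marginal on $\kappa$. Both are Lipschitz functions of $h$ for the $\ell_1$ norm, and
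$$\|h-h|_A\|^2\le\bar h(\kappa\setminus A),\qquad\sum_{D}(\hat h\,\hat h')^{1/2}\le1-\tfrac14\|h-h'\|^2.\tag{1}$$
The second inequality follows from $\|h-h'\|^2\le2\|\hat h^{1/2}-\hat h'^{1/2}\|_2^2$.

We next show that a point of any $\kappa$-dominated space can be recorded in a small perturbation of a point of the sphere.

**Proposition 2.5.** *Suppose $X$ has finite cotype, $BaX$ is $\kappa$-dominated, and $X$ contains a sparsely unconditional family indexed by $\kappa\times\mathbb N$. Then $X$ has the following property.*

$(\star)$ *For every $\kappa$-dominated $M$ and every $\varepsilon>0$ there are u.c. maps $e:S(X)\times M\to S(X)$ and $s:S(X)\to M$ such that $\|e(x,p)-x\|\le\varepsilon$ and $d(se(x,p),p)\le\varepsilon$ for all $x,p$.*

**Proof.** By composition it suffices to treat $M=BaH$.

Normalize the family $(x_i)$, and let $E$ be the completion of $c_{00}(\kappa\times\mathbb N)$ under $\|a\|=\mathbb E\|\sum\pm a_ix_i\|$. This lattice has a lower $q$-estimate when $X$ has cotype $q$. By (C), there is a support preserving u.c. map $\Lambda$ from the probabilities on $\kappa\times\mathbb N$ to $S(E)$. With $c=C^{-2}$ and $Ta=C^{-1}\sum a_ix_i$, we have
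$$c\|a\|\le\|Ta\|\le\|a\|\quad\text{whenever $a\in E$ has 4-sparse support.}\tag{2}$$

Fix $0<\varepsilon\le c/48$ and put $\rho=c\varepsilon/128$. Make the following choices in order:

- $\phi,r$ dominating $BaX$ within $\rho$;
- $\theta\in(0,1)$ such that $\|h-h'\|^2\le\theta$ implies $\|r(h)-r(h')\|\le\rho$;
- $\zeta\in(0,\frac12)$ such that $\|\mu-\mu'\|_1\le4\zeta$ implies $\|\Lambda\mu-\Lambda\mu'\|\le\frac18$;
- $m$ with $(1-\theta)^m\le\zeta$ and $(1-\varepsilon^2/4)^m\le\zeta$.

For $\alpha<\kappa$ put $C_\alpha=r(Ba\,\ell_2([0,\alpha]))$. For $x\in S(X)$, let $\alpha(x)$ be the least $\alpha$ such that $\overline{\phi(x)}$ gives mass at most $\theta$ to $(\alpha,\kappa)$. By (1), $x$ is within $2\rho$ of a point of $C_{\alpha(x)}$. By minimality, $[\alpha(x),\kappa)$ has mass at least $\theta$. Let $\nu_x$ be the law of the maximum of $m$ independent samples from $\overline{\phi(x)}$. Then $x\mapsto\nu_x$ is u.c. and
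$$\nu_x([\alpha(x),\kappa))\ge1-\zeta.\tag{3}$$

Let $V_\alpha$ consist of those $v\in E$ with 2-sparse support for which $Tv$ is within $c/8$ of a point of $\varepsilon^{-1}([0,2]C_\alpha-C_\alpha)$. The latter set can be covered by sets of diameter at most $c/8$, using finitely many if $\alpha$ is finite and at most $|\alpha|$ otherwise. By (2), $V_\alpha$ is covered by equally many sets of diameter at most $3/8$. Approximating one vector in each of these by a finitely supported vector, we obtain increasing sets $J_\alpha\subset\kappa\times\mathbb N$ with $|J_\alpha|<\kappa$ and
$$\|v-v|_{J_\alpha}\|\le\tfrac12\qquad(v\in V_\alpha).\tag{4}$$

By a recursion of length $\kappa$, choose distinct indices
$$i(\beta,l,k)\in(\kappa\times\{k\})\setminus J_\beta\qquad(\beta<\kappa,\ l\in D^m,\ k\ge1).$$
The functions $t_k(u)=\min(u,\frac1k)-\min(u,\frac1{k+1})$ are nondecreasing and sum to $u$ on $[0,1]$. Define a probability by
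$$\mu_{x,h}\big(i(\beta,l,k)\big)=t_k\big(\nu_x(\beta)\,\hat h^{\otimes m}(l)\big).$$
It is a u.c. function of $(x,h)$, because $\sum_k|t_k(u)-t_k(u')|=|u-u'|$. Its support is 1-sparse, because a probability has at most $k$ atoms of mass greater than $1/(k+1)$. Put
$$z(x,h)=x+\varepsilon T\Lambda\mu_{x,h},\qquad e(x,h)=z(x,h)/\|z(x,h)\|.$$
Then $e$ is u.c. and $\|e(x,h)-x\|\le2\varepsilon$.

**Claim.** *If $\|e(x,h)-e(x',h')\|\le\rho$, then $\|h-h'\|<\varepsilon$.*

By symmetry assume $\alpha=\alpha(x)\ge\alpha(x')$. Write $a=\Lambda\mu_{x,h}$, $b=\Lambda\mu_{x',h'}$, $z=z(x,h)$, $z'=z(x',h')$ and $t=\|z\|/\|z'\|$. Then $|t-1|\le3\varepsilon$, $\|z-tz'\|\le2\rho$, and
$$\varepsilon T(a-b)=(tx'-x)+(z-tz')+(t-1)\varepsilon Tb.$$
The first term is within $6\rho$ of a point of $tC_\alpha-C_\alpha$. Since $8\rho/\varepsilon+3\varepsilon\le c/8$, we get $a-b\in V_\alpha$.

Suppose $\|h-h'\|\ge\varepsilon$, and let $B\subset D^m$ be the set where $\hat h^{\otimes m}>\hat h'^{\otimes m}$. By (1),
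$$\hat h^{\otimes m}(D^m\setminus B)+\hat h'^{\otimes m}(B)=\sum\min(\hat h^{\otimes m},\hat h'^{\otimes m})\le\zeta.$$
The set $U=i([\alpha,\kappa)\times B\times\mathbb N)$ misses $J_\alpha$. Using (3), we have $\mu_{x,h}(U)\ge1-2\zeta$ and $\mu_{x',h'}(U)\le\zeta$. Condition the first measure on $U$ and the second on its complement. By the choice of $\zeta$, this gives $\|a|_U\|\ge7/8$ and $\|b|_U\|\le1/8$. This contradicts (4) and proves the Claim.

Finally, take a maximal $\rho\varepsilon^2$-separated set $\{e(x_j,h_j)\}$ in the range of $e$. By the Claim, $e(x_j,h_j)\mapsto h_j$ is $\frac12$-Hölder with constant $2\rho^{-1/2}$. Extend it by (D) and project onto $BaH$ to obtain $s$. Then $\|se(x,h)-h\|\le3\varepsilon$. Since $\varepsilon$ can be arbitrarily small, $(\star)$ follows. ∎

The next lemma is the uniform version of Bing's shrinking criterion.

**Lemma 2.6.** *Let $\pi:W\to N$ be a u.c. surjection of complete metric spaces. Suppose that for each $\varepsilon>0$ there are an automorphism $G$ of $W$ and $\gamma>0$ such that $\sup_w d(\pi Gw,\pi w)\le\varepsilon$ and*
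$$d(\pi Gw,\pi Gw')<\gamma\ \Longrightarrow\ d(w,w')\le\varepsilon.$$
*Then $W\approx N$.*

**Proof.** We construct automorphisms $G_n$ and $\gamma_n\in(0,1]$ such that $d(\pi G_nw,\pi G_nw')<\gamma_n$ implies $d(w,w')\le1/n$. The hypothesis gives $G_1$. Given $G_n$, take $\varepsilon\le2^{-n-2}\min_{j\le n}\gamma_j$ so small that $G_n^{-1}$ sends $\varepsilon$-close points to $\frac1{n+1}$-close points. With the corresponding $G$, put $G_{n+1}=GG_n$.

The maps $\pi G_n$ converge uniformly to a u.c. map $g$, which is within $\gamma_n/4$ of $\pi G_n$. So $d(gw,gw')<\gamma_n/2$ implies $d(w,w')\le1/n$, and $g$ is a uniform embedding. Its range is complete and dense, hence equals $N$. ∎

We use two families of maps. On a unit ball, for $\|v\|\le c<1$, put
$$\tau_v(k)=k+(1-\|k\|)v.$$
On a unit sphere, for $\|v\|\le\frac12$, put
$$m_v(x)=\frac{x+v}{\|x+v\|}.$$
By the contraction principle these maps are bijections, and they and their inverses are jointly Lipschitz in the point and in $v$. For the second family, $m_v^{-1}(y)=y/\lambda-v$, where $\lambda\in[\frac23,2]$ solves $\lambda=\|y-\lambda v\|$.

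**Lemma 2.7.** *(i) Let $A$ be a metric space, and let $u:S(Y)\times A\to S(Y)$ be u.c. with $\|u(x,p)-x\|\le\delta\le\frac14$. There is an automorphism $G_u$ of $S(Y)\times A\times BaY$ which preserves the second coordinate, moves the first by at most $4\delta$, and has first coordinate $u(x,p)$ at $(x,p,0)$.*

*(ii) Let $B_1,B_2$ be unit balls, where $B_1=[0,1]$ is also allowed. Let $0\le a<b\le1$ and $\beta>0$. There is an automorphism $\chi(p,k)=(\tilde p,\tilde k)$ of $B_1\times B_2$ such that:*

- *$\tilde p=\lambda p$ for some $\lambda\ge1$ depending on $(p,k)$;*
- *$\chi$ is the identity where $\|p\|\le a$ or $k=0$;*
- *$\|\tilde k\|\le\beta$ whenever $\|p\|\ge b$.*

**Proof.** (i) First replace $k$ by $\tilde k=\tau_{(u(x,p)-x)/2\delta}(k)$. Then replace $x$ by $m_{2\delta\tilde k}(x)$.

(ii) For $0<\eta<1$, the map
$$(s,t)\mapsto\frac{\max(s,t)}{\max(s,\eta t)}\,(s,\eta t)$$
is a homeomorphism of $[0,1]^2$. It fixes both axes, does not decrease $s$, and has second coordinate at most $\eta/s$. Where $\|p\|\ge a$, apply it with small $\eta$ to $s=(\|p\|-a)/(1-a)$ and $t=\|k\|$, keeping the directions of $p$ and $k$.

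The two radii are then transformed by a homeomorphism of a compact square which preserves the vanishing of each radius. Hence $\chi$ and $\chi^{-1}$ are u.c. ∎

**Proposition 2.8.** *Let $Y$ have property $(\star)$, and let $Z$ be a Banach space such that $K=BaY\times BaZ$ is $\kappa$-dominated. Then $S(Y)\approx S(Y)\times K^{\mathbb N}$.*

**Proof.** Put $N=S(Y)$ and $W_m=N\times K^m$. Every projection onto $N$ is denoted by $\pi$. Lemma 2.7(i) will be applied using the $BaY$ component of a factor $K$.

**Claim 1.** *Given $m\geq1$ and $0<\varepsilon<1$, there are an automorphism $G$ of $W_m\times K^2$ and $\gamma>0$ such that $g=\pi G$ is within $\varepsilon$ of $\pi$, and*
$$\|g(w,0)-g(w',k')\|<\gamma\ \Longrightarrow\ d(w,w')\le3\varepsilon.$$

Take $e,s$ from $(\star)$ for $K^m$ and $\varepsilon/8$. After shrinking $s$ slightly, we have $\sup\|s\|<1$ and $\|se(x,p)-p\|\le\varepsilon/2$. Choose $\delta\le\varepsilon/8$ such that $\|y-y'\|\le9\delta$ implies $\|s(y)-s(y')\|\le\varepsilon$.

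Property $(\star)$ for $[0,1]$ gives a u.c. map $e':N\times[0,1]\to N$ within $\delta$ of $\pi$, such that $e'(N\times\{0\})$ and $e'(N\times\{1\})$ are at positive distance. Choose $0<\gamma\le\delta$ so that this distance is at least $2\gamma$. Put
$$u(y,p)=e'\big(y,\sigma(\|p-s(y)\|)\big),$$
where $\sigma:[0,\infty)\to[0,1]$ is Lipschitz, equals $0$ on $[0,\varepsilon/2]$ and equals $1$ on $[\varepsilon,\infty)$. Choose $\beta>0$ so that $\|\pi G_u(y,p,k)-u(y,p)\|\le\gamma$ whenever $\|k\|\le\beta$.

Define $G$ on $(x,p,k_1,k_2)$ in three steps.

1. Apply $G_e$ to $(x,p,k_1)$, and call the new first coordinate $y$.
2. Write $p=\tau_{s(y)}(v)$. Apply Lemma 2.7(ii) to $(v,k_2)$ with $a=0$ and $b=\varepsilon/2$, and put $\tilde p=\tau_{s(y)}(\tilde v)$.
3. Apply $G_u$ to $(y,\tilde p,\tilde k_2)$.

The first coordinate moves by at most $\varepsilon/2+4\delta\le\varepsilon$. If $k_1=k_2=0$, then $y=e(x,p)$ and $g(w,0)=e'(y,0)$.

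Note that $p-s(y)=v-\|v\|s(y)$ is positively homogeneous in $v$ and has norm at most $2\|v\|$. Thus if $\|p-s(y)\|\ge\varepsilon$, then $\|\tilde p-s(y)\|\ge\varepsilon$ and $\|\tilde k_2\|\le\beta$. In that case the value of $g$ is within $\gamma$ of $e'(y,1)$.

Now suppose $\|g(w,0)-g(w',k')\|<\gamma$, and let $y,y'$ be the points given by step 1. The preceding paragraph forces $\|p'-s(y')\|<\varepsilon$. Also $\|y-y'\|\le\gamma+8\delta\le9\delta$. Hence $\|p-p'\|\le\varepsilon/2+\varepsilon+\varepsilon$. Since $\|x-x'\|\le2\varepsilon+\gamma$, Claim 1 follows.

Fix $n$ and now put $\delta=1/n$. For $w\in W_m$ with $m\ge n$, let $p\in K^n$ denote its first $n$ coordinates in $K$.

**Claim 2.** *For $0\le j\le n$ there are $m\ge n$, an automorphism $G_j$ of $W_m$, and $\gamma_j>0$ with the following properties. The map $g_j=\pi G_j$ satisfies $\sup\|g_j-\pi\|<\delta$. Moreover, if $1\le i\le j$, $\|g_jw-g_jw'\|<\gamma_j$ and $\|p\|\ge i\delta$, then*
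$$\|p'\|>(i-1)\delta,\qquad\Big\|\frac p{\|p\|}-\frac{p'}{\|p'\|}\Big\|\le\delta.\tag{5}$$

For $j=0$ take the identity. Given $G_{j-1}$ on $W_m$, apply Claim 1 and put $g'(w,k)=g(G_{j-1}w,k)$. If $\varepsilon$ is small enough, then $\sup\|g'-\pi\|<\delta$, and $g'$ satisfies the assertions for $i<j$ with $\gamma_{j-1}/3$ in place of $\gamma_{j-1}$. Since $G_{j-1}^{-1}$ is u.c., we may also arrange that
$$\|g'(w,0)-g'(w',k')\|<\gamma\ \Longrightarrow\ \|p-p'\|\le\delta^2/2.\tag{6}$$

Choose $\beta>0$ so that $\|g'(w,k)-g'(w,0)\|\le\gamma/2$ whenever $\|k\|\le\beta$. Let $\chi$ act on $(p,k)\in K^n\times K^2$ as in Lemma 2.7(ii), with $a=(j-1)\delta$ and $b=j\delta$. Put
$$G_j=G\circ(G_{j-1}\times\mathrm{id})\circ\chi,\qquad\gamma_j=\min(\gamma/2,\gamma_{j-1}/3).$$

The map $\chi$ preserves the direction of $p$, does not decrease its norm, and is the identity where $\|p\|\le(j-1)\delta$. So the assertions for $i<j$ persist. For $i=j$ we have $\|\tilde k\|\le\beta$, and (6) gives $\|\tilde p-\tilde p'\|\le\delta^2/2$. As $\|\tilde p\|\ge j\delta$, (5) holds for $\tilde p,\tilde p'$, and therefore for $p,p'$. This proves Claim 2.

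Suppose $\|g_nw-g_nw'\|<\min(\gamma_n,\delta)$, and assume $\|p\|\ge\|p'\|$. If $\|p\|<\delta$, then $\|p-p'\|<2\delta$. Otherwise (5) with $i=\lfloor\|p\|/\delta\rfloor$ gives $\|p-p'\|\le3\delta$. The $N$ coordinates also differ by at most $3\delta$.

Extend $G_n$ by the identity to $N\times K^{\mathbb N}$. The coordinates after the $n$-th contribute at most $2^{-n}$ to any distance. Since $n$ is arbitrary, Lemma 2.6 applies. ∎

**Proposition 2.9.** *Under the hypotheses of Proposition 2.5, $S(X)\approx S(H)$.*

**Proof.** Put $K=BaX\times BaH$, and let $Y$ be either $X$ or $H$. Both spaces satisfy the hypotheses of Proposition 2.5. Since $BaH\approx[0,1]\times BaH$, Proposition 2.8 gives
$$S(Y)\approx W:=S(Y)\times[0,1]\times K^{\mathbb N}.$$
We apply Lemma 2.6 to the surjection
$$\pi:W\to BaY\times K^{\mathbb N},\qquad\pi(y,t,p)=((1-t)y,p).$$
Its target is uniformly homeomorphic to $K^{\mathbb N}$. So this will show $S(Y)\approx K^{\mathbb N}$ for both choices of $Y$.

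There is a Lipschitz retraction $R:Y\to S(Y)$ [BS]. Fix $y_0\in S(Y)$. For $k\in BaY$ put
$$c_i(k)=R\big((1-\tfrac in)2k+\tfrac iny_0\big),\qquad v_i=c_i-c_{i-1},$$
with $n$ so large that $\|v_i(k)\|\le\frac12$ always. The maps
$$\Theta_{\lambda,k}=m_{\lambda v_n(k)}\circ\dots\circ m_{\lambda v_1(k)}\qquad(0\le\lambda\le1)$$
satisfy $\Theta_{0,k}=\mathrm{id}$ and $\Theta_{1,y/2}(y)=y_0$. (Such motions of the sphere are also used in [Z].)

Fix $0<\varepsilon<1$ and put $\lambda(t)=(t-1+\varepsilon)^+/\varepsilon$. Let $k$ be the $BaY$ component of the $j$-th factor $K$, where $2^{1-j}\le\varepsilon$. Define an automorphism $G$ of $W$ in three steps, each using the current values of the coordinates.

1. Apply Lemma 2.7(ii) to $(t,k)$ with $a=1-\varepsilon$ and $b=1$.
2. Replace $k$ by $\tau_{\lambda(t)y/2}(k)$.
3. Replace $y$ by $\Theta_{\lambda(t),k}(y)$.

The map $G$ is the identity where $t\le1-\varepsilon$, so $\pi G$ is within $2\varepsilon$ of $\pi$. When $t=1$, step 2 puts $k$ within $2\beta$ of $y/2$. Take $\beta$ small. Then there is $0<\theta<\varepsilon/2$ such that the first coordinate of $Gw$ is within $\varepsilon$ of $y_0$ whenever $t\ge1-2\theta$.

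Suppose $d(\pi w,\pi w')<\gamma\le\theta$. If $t\ge1-\theta$, then $t'\ge1-2\theta$, and $d(Gw,Gw')\le2\varepsilon$. Otherwise $d(w,w')\le2\gamma/\theta$, and the same conclusion holds when $\gamma$ is small. Thus $G^{-1}$ satisfies the condition of Lemma 2.6 with $2\varepsilon$. ∎

It remains to verify domination. This is where $\aleph_\omega$ appears.

**Proposition 2.10.** *Let $X$ be an infinite dimensional subspace of density $\kappa$ of a lattice $L$ of finite cotype. Let $P:L\to X^{**}$ be a bounded operator with $Px=x$ for $x\in X$. If $P(L)\subset X$ or $\kappa<\aleph_\omega$, then $BaX$ is $\kappa$-dominated.*

**Proof.** By (C) there is a uniform homeomorphism $\phi$ of $BaL$ onto a Hilbert ball. The set $\phi(BaX)$ lies in a subspace which we identify with $H$. The map $\psi=P\phi^{-1}:BaH\to X^{**}$ is bounded, has a concave nondecreasing modulus of continuity $\omega$, and satisfies $\psi\phi(x)=x$ on $BaX$. If $P(L)\subset X$, we compose with the radial retraction onto $BaX$ and are done.

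Now let $\kappa=\aleph_n$ and fix $\theta>0$. By (E), there is a map $\Psi$ on the $(n+1)$-element subsets of $\kappa$ with no free set. For a finite sequence in $\kappa$, define its *hull* to be the set of its entries together with the values of $\Psi$ on all $(n+1)$-element sets of entries.

In any sequence $\alpha_0,\dots,\alpha_m$, at most $n+1$ terms lie outside the hull of the other terms, since $n+2$ such terms would form a free set. Let $p_h$ be the law of the hull of $m$ independent samples from $\bar h$. The map $h\mapsto p_h$ is Lipschitz for the $\ell_1$ norm. By (1) and the symmetry of $m+1$ independent samples,
$$\sum_Ap_h(A)\,\|h-h|_A\|^2\le\frac{n+1}{m+1}\le\theta^2\tag{7}$$
for a suitable fixed $m$.

For each $k$, fix finitely many points $h_i\in Ba\,\ell_2^k$ and a Lipschitz partition of unity $(\lambda_i)$ on this ball, with $\lambda_i(h)=0$ unless $\|h-h_i\|\le\theta/k$. Transfer these to $\ell_2(A)$ for every $A\subset\kappa$ with $|A|=k$.

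Given $A$, choose $x_i\in X$ with $\|\psi(h_i)-x_i\|\le2\operatorname{dist}(\psi(h_i),X)$. Local reflexivity gives an operator $u_A$ of norm at most 2, from the span of the $\psi(h_i)$ and the $x_i$ into $X$, which fixes each $x_i$. Then
$$\|u_A\psi(h_i)-x\|\le7\|\psi(h_i)-x\|\qquad(x\in X).\tag{8}$$
Put $f_A(h)=\sum_i\lambda_i(h)u_A\psi(h_i)$. These maps are uniformly bounded, and they are equi-Lipschitz for each fixed value of $|A|$. In addition,
$$\|f_A(h)-f_A(h')\|\le2\omega\big(\|h-h'\|+2\theta/|A|\big).$$
Using the Lipschitz bound for small $|A|$ and this bound for large $|A|$, we see that all the $f_A$ have a common modulus of continuity. Therefore
$$r(h)=\sum_Ap_h(A)\,f_A(h|_A)$$
is a u.c. map from $BaH$ to $X$.

For $x\in BaX$ and $h=\phi(x)$, the estimates (7), (8) and Jensen's inequality give
$$\|r(h)-x\|\le7\sum_Ap_h(A)\,\omega\big(\theta+\|h-h|_A\|\big)\le7\omega(2\theta).$$
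Compose $r$ with the radial retraction onto $BaX$. Since $\theta$ is arbitrary, $BaX$ is $\kappa$-dominated. ∎

**Proof of Theorem 2.1.** Necessity follows from (A).

Conversely, suppose $X$ has cotype $q<\infty$. In both cases, after renorming, $X$ is a subspace of a lattice $L_0$ with an operator $P:L_0\to X^{**}$ fixing $X$. In case (a), $P$ takes its values in $X$.

We replace $L_0$ by a lattice of finite cotype, by a device going back to [FJT]. Put
$$\|y\|'=\sup\{\|Pz\|:|z|\le|y|\}.$$
By the Riesz decomposition property this is a lattice seminorm, and $\|Py\|\le\|y\|'\le\|P\|\,\|y\|$. If the $y_i$ are disjoint and $|z_i|\le|y_i|$, the cotype of $X^{**}$ gives
$$\Big\|\sum y_i\Big\|'\ge\max_\pm\Big\|\sum\pm Pz_i\Big\|\ge c\Big(\sum\|Pz_i\|^q\Big)^{1/q}.$$
Divide by the null ideal and complete. The resulting lattice $L$ has a lower $q$-estimate and contains $X$ isomorphically, and $P$ induces a bounded operator on it.

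Propositions 2.4 and 2.10 now supply the hypotheses of Proposition 2.9. Hence $S(X)\approx S(H)\approx S(\ell_1(\kappa))$. ∎

Theorems 2.1 and 2.2 together give the following.

**Corollary 2.11.** *The spheres of the infinite dimensional spaces of density $\kappa$ with l.u.st. and finite cotype are all uniformly homeomorphic to one another if and only if $\kappa<\aleph_\omega$. For $\kappa=2^{\aleph_0}$, whether they are all uniformly homeomorphic is independent of ZFC.*

For the last assertion, recall that both $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_0}>\aleph_\omega$ are relatively consistent with ZFC.

**Remark 2.12.** Proposition 2.9 does not require $X$ to lie in a lattice. For example, let $X$ be separable and contain an unconditional basic sequence. Then $S(X)\approx S(\ell_2)$ if and only if $BaX$ is uniformly homeomorphic to a uniform retract of $Ba\,\ell_2$. We do not know whether the unconditional sequence can be dispensed with. Also, in contrast with [C], we obtain no explicit moduli of continuity.

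**Proof of Theorem 2.2.** We use a sequence of renormings associated with a quotient map, as Kalton does in [K].

Let $Z=L_1(\{-1,1\}^\kappa)$. Let $I$ be the set of cylinders, where the cylinder $i$ prescribes the coordinates in a finite set $F_i$. Let $z_i\in S(Z)$ be its normalized indicator. Define $Q:\ell_1(I)\to Z$ by $Qe_i=z_i$. For finite $F\subset\kappa$ put
$$\sigma_Fz=\sum_{F_i=F}\Big(\int_iz\Big)e_i.$$
Then $\|\sigma_F\|\le1$, and $Q\sigma_F$ is the conditional expectation given the coordinates in $F$.

Let $L$ be the $\ell_1$-sum of a sequence of copies of $\ell_1(I)\oplus_1Z$. Put
$$X_n=\{(y,nQy):y\in\ell_1(I)\},\qquad X=\Big(\sum_{n\ge1}X_n\Big)_1\subset L.$$
The space $L$ is an $L_1$-space, and $X$ has density $\kappa$.

Define $P_F$ on the $n$-th summand of $L$ by
$$P_F(y,z)=\big(y-\sigma_F(Qy-z/n),\,z\big).$$
It has norm at most 2 and fixes $X$. Also $\operatorname{dist}(P_Fw,X)\to0$ for each $w\in L$, since $Q\sigma_F$ tends strongly to the identity as $F$ increases. A pointwise weak$^*$ cluster point of $(P_F)$ is an operator $L\to X^{**}$ fixing $X$. Hence $X^{**}$ is complemented in $L^{**}$, and $X$ is an $\mathcal L_1$-space [LR]. In particular $X$ has l.u.st. and cotype 2.

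Suppose that $r:BaL\to BaX$ is a u.c. retraction, with modulus $\omega$. Put $\varepsilon=1/20$ and fix $n$ with $2\omega(1/n)\le\varepsilon$.

Let $z\in BaZ$ depend on a finite set $F$ of coordinates. The point $(0,z/2)$ of the $n$-th summand is within $1/n$ of $(\sigma_Fz/2n,z/2)\in BaX$. Write the $n$-th component of $r(0,z/2)$ as $(y,nQy)$, and put $s(z)=2ny$. On the set of such $z$, the map $s$ is u.c. and
$$\|s(z)\|\le2n,\qquad\|Qs(z)-z\|\le\varepsilon.$$

Choose an integer $d$ such that $\|z-z'\|\le\sqrt{2/d}$ implies $\|s(z)-s(z')\|\le\varepsilon$. Let $m$ be a multiple of $d$. For $A\subset\kappa$ with $|A|=m$, put $z_A=m^{-1/2}\sum_{\alpha\in A}r_\alpha$, where the $r_\alpha$ are the coordinate functions. Choose a finitely supported $y_A$ within $\varepsilon$ of $s(z_A)$.

For $|B|=2m-1$, let $\Psi(B)$ be the union of those $F_i$ for which $y_A(i)\ne0$ for some $A\subset B$. Since $\kappa\ge\aleph_\omega$, (E) gives a free set $U$ with $2m$ elements. Freeness implies
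$$A\subset U,\quad y_A(i)\ne0\quad\Longrightarrow\quad F_i\cap U\subset A.\tag{9}$$

Fix $A\subset U$ with $|A|=m$. Form $A'$ by replacing a uniformly random subset of $m/d$ elements of $A$ by elements of $U\setminus A$. Then $\|z_A-z_{A'}\|\le\sqrt{2/d}$, so $\|y_A-y_{A'}\|\le3\varepsilon$.

If $|F_i\cap A|\ge d$, some element of $F_i$ is removed with probability at least $1-(1-1/d)^d\ge\frac12$. In that event $y_{A'}(i)=0$, by (9). Taking expectations, we obtain
$$\sum_{|F_i\cap A|\ge d}|y_A(i)|\le6\varepsilon.$$

If $|F_i\cap A|<d$, then on the cylinder $i$ the function $z_A$ is a symmetric random variable plus a constant of modulus at most $d/\sqrt m$. Hence $|\int z_i\sin z_A|\le d/\sqrt m$. Since $\|Qy_A-z_A\|\le2\varepsilon$, it follows that
$$\int z_A\sin z_A\le8\varepsilon+\frac{(2n+\varepsilon)d}{\sqrt m}.$$
The left side equals $\sqrt m\,\sin(m^{-1/2})\cos^{m-1}(m^{-1/2})$, which tends to $e^{-1/2}>0.6$ as $m\to\infty$. The right side tends to $0.4$. This contradiction shows that $BaX$ is not an absolute uniform retract.

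Finally, suppose $S(X)\approx S(L')$ for a Banach lattice $L'$. Since $X\subset L$, the sphere $S(L')$ embeds uniformly in a Hilbert space. By (A), $L'$ has finite cotype. By (C) and (D), $BaX\approx BaL'$ is then an absolute uniform retract, which we have just excluded. ∎

**Proof of Theorem 2.3.** If $S(X)\approx S(\ell_1(\kappa))$, then $BaX\approx BaH$, which is an absolute uniform retract by (D).

Conversely, (C) gives a uniform embedding of $BaX$ in a Hilbert ball. Its range has density $\kappa$, so we may take that ball to be $BaH$. If $BaX$ is an absolute uniform retract, the range is a uniform retract of $BaH$. Thus $BaX$ is $\kappa$-dominated, and Propositions 2.4 and 2.9 finish the proof. ∎
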